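\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\lh}{\mathsf{h}}
\newcommand{\lv}{\mathsf{v}}
\newcommand{\un}{{\sqcup}}

\title{A short proof of hidden invariance for\\ last passage percolation and directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne proved that geometric and exponential last passage percolation and the log-gamma polymer have many distributional symmetries beyond translations and reflections. We give a short, self-contained proof of his theorem, for all three models at once and including the multi-path statements. The theory of the RSK and geometric RSK correspondences is replaced by an induction on the size of a box, whose step is one triangular change of variables. Shift invariance, box permutations and slides then follow from a single commutation relation. The only outside results used are the Lindstr\"om--Gessel--Viennot lemma and the Cauchy--Binet formula.
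\end{abstract}

\section{Introduction}\label{S:intro}

Place independent random weights $M_x$ on the sites of $\Z^2$. A \textbf{path} is a finite sequence of sites with steps $e_1=(1,0)$ or $e_2=(0,1)$. The partition function of a box $u\subset\Z^2$ is
\[
Z(u)=\sum_\pi\prod_{x\in\pi}M_x ,
\]
where $\pi$ runs over paths from the lower left corner of $u$ to the upper right corner. We consider three models, each with a parameter $\theta>0$.
\begin{itemize}[nosep]
\item The log-gamma polymer: $M_x$ has density proportional to $t^{-\theta-1}e^{-1/t}$ on $(0,\infty)$.
\item Exponential last passage percolation: $M_x$ has density proportional to $e^{-\theta t}$ on $[0,\infty)$.
\item Geometric last passage percolation: $M_x$ has mass proportional to $e^{-\theta t}$ at $t=0,1,\dots$.
\end{itemize}
In the last two models, \emph{all arithmetic on weights and partition functions is max-plus arithmetic}. Thus the symbols $+,\times,/,0,1$ stand for $\max,+,-,-\infty,0$, and $Z(u)$ is the last passage value.

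The law of $Z$ is clearly invariant under translations and under the reflections $(i,j)\mapsto(j,i)$ and $(i,j)\mapsto(-i,-j)$. Borodin, Gorin and Wheeler \cite{BGW} found, in related models, that boxes which cross each other can also be shifted \emph{relative to one another} without changing the joint law. Dauvergne \cite{Dau} proved this for the three models above, as one case of a general invariance theorem.

His argument rests on a decoupling property. Given the multi-path partition functions that cross a box diagonally, those that cross it from left to right are independent of those that cross it from bottom to top. The proof in \cite{Dau} has three stages. First, conditional independence of the two RSK tableaux given their shape is imported from the literature. This takes Greene's theorem and the RSK bijection for last passage percolation, and the geometric RSK results of \cite{COSZ,OSZ} for the polymer. Second, an encoding theorem shows that each tableau determines all crossings in one direction. Third, a sequence of constructions with three- and four-term Markov chains produces the explicit symmetries.

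We replace the first two stages by an induction. Let $G_x$ be the partition function from the lower left corner of an $n\times m$ box to $x$. Then $G$ satisfies a forward recursion with coefficients $M$. Its reciprocal satisfies a backward recursion, whose coefficients $M'$ fill an $(n-1)\times(m-1)$ box. We trade $M$ for $M'$ and the values of $G$ on the right and top sides. In these variables the density is the i.i.d.\ density of $M'$ times a horizontal factor and a vertical factor, so decoupling passes from the smaller box to the larger one.

\begin{example}
Take a $2\times2$ box with bottom row $a,b$ and top row $c,d$. The boundary values are $p=ab$, $q=ac$ and $z=ad(b+c)$, and $M'$ is the single weight $w=bc/(b+c)$. The left-to-right partition functions are $p,z,zw/p,zw$, and the bottom-to-top ones are $q,z,zw/q,zw$. Moreover
\[
abcd=zw,\qquad
\frac1a+\frac1b+\frac1c+\frac1d=\frac1w+\Big(\frac pz+\frac wp\Big)+\Big(\frac qz+\frac wq\Big).
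\]
The change of variables preserves volume in logarithmic coordinates. So for inverse-gamma weights, $p$ and $q$ are independent given $(z,w)$.
\end{example}

We replace the third stage by one consequence of decoupling: vertical slabs of a box can be permuted, together with their own vertical crossings, without affecting the horizontal crossings of the whole box (Corollary \ref{C:exchange}).

\subsection{Notation and definitions}

A \textbf{box} is a product $u=X(u)\times Y(u)$ of two nonempty finite intervals of $\Z$. For a set $S$ of boxes, $\un S\subset\Z^2$ is their union, and $X(S),Y(S)$ are its two projections. We say that $u$ \textbf{crosses} $w$ \textbf{horizontally}, and that $w$ crosses $u$ \textbf{vertically}, if $X(w)\subset X(u)$ and $Y(u)\subset Y(w)$. Both relations are transitive.

Let $u$ have width $n$ and height $m$, and let $k\le n\wedge m$. A \textbf{$k$-fold path} in $u$ is a union of $k$ disjoint paths from the $k$ leftmost sites of the bottom row to the $k$ rightmost sites of the top row. The union determines the $k$ paths. For $k>n\wedge m$ we declare that there are no $k$-fold paths. Set
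\[
Z(u_1^{k_1},\dots,u_\ell^{k_\ell})=\sum_{\pi_1,\dots,\pi_\ell}\ \prod_{x\in\pi_1\cup\dots\cup\pi_\ell}M_x ,
\]
where each $\pi_i$ is a $k_i$-fold path in $u_i$ and the $\pi_i$ are pairwise disjoint. This is $0$ exactly when the sum is empty. Write $Z[S]$ for the family of all these variables with $u_1,\dots,u_\ell\in S$.

A bijection $f:S\to T$ between sets of boxes is a \textbf{symmetry} if
\[
Z[S]\eqd Z[T]\circ f,
\]
where $f$ acts on indices by $u_i^{k_i}\mapsto f(u_i)^{k_i}$. In particular, a symmetry preserves the set of indices for which disjoint paths exist.

\subsection{Invariance of partition functions}

We begin with three explicit families. These are Theorems 1.2--1.4 of \cite{Dau} and their polymer versions, in multi-path form. The first was conjectured in \cite{BGW}. All references to \cite{Dau} use the arXiv numbering.

\begin{theorem}\label{T:explicit}
Let $f$ be a bijection that acts by a separate translation on each of finitely many sets of boxes, called pieces. In each of the three models, $f$ is a symmetry if one of the following descriptions is valid both before and after $f$ is applied.
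\begin{enumerate}[label=(\roman*)]
\item (Towers) The pieces are nonempty sets $U_1,\dots,U_k$, and each box of $U_i$ crosses each box of $U_{i+1}$ horizontally.
\item (Box permutations) The pieces are $U_1,\dots,U_k,W_1,\dots,W_\ell$. Each box of every $U_i$ crosses each box of every $W_j$ horizontally. The sets $\un U_i$ are pairwise disjoint, and so are the sets $\un W_j$.
\item (Slides) The pieces are $U=U_1\cup U_2$ and $W=W_1\cup W_2$, and their translations differ by $\pm e_1$ or $\pm e_2$. Each box of $U_1$ crosses each box of $W_1$ horizontally, each box of $U_2$ crosses each box of $W_2$ vertically, and $\un U_1\cap\un W_2=\un U_2\cap\un W_1=\emptyset$.
\end{enumerate}
\end{theorem}

The general theorem needs one more definition.

\begin{definition}\label{D:frame}
A \textbf{frame} for a set of boxes $S$ is a set $F$ of pairwise disjoint boxes, together with a label $\lh$ or $\lv$ on each box of $F$ and of $S$, subject to the following rule. Whenever $u\in S$ meets $b\in F$, they have the same label, and $u$ crosses $b$ horizontally if the label is $\lh$ and vertically if it is $\lv$.

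We call $(U,F,W)$ a \textbf{Markov triple} if $\un U\cap\un W\subset\un F$, the set $F$ is a frame for $U$, and $F$ with its labels exchanged is a frame for $W$.\footnote{This rephrases \cite[Definition 3.4]{Dau}. We read the second half of condition (iii) there as the transpose of the first half, which is how it is used in the proof of \cite[Proposition 3.5]{Dau}.}
\end{definition}

Let $\scrF$ be the smallest class of bijections between sets of boxes with these properties.
\begin{itemize}[nosep]
\item It contains the translations and the two reflections.
\item It is closed under restriction, composition and inversion, and it contains every bijection whose finite restrictions all belong to it.
\item (Factoring) Suppose that a bijection $f$ on $U\cup F\cup W$ carries a Markov triple $(U,F,W)$ to a Markov triple $(f(U),f(F),f(W))$. If $f|_{U\cup F}$ and $f|_{F\cup W}$ are in $\scrF$, then so is $f$.
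\end{itemize}
The main invariance theorem, \cite[Theorem 4.2]{Dau}, is the following.

\begin{theorem}\label{T:main}
In each of the three models, every $f\in\scrF$ is a symmetry.
\end{theorem}

The inhomogeneous version of the tower symmetry takes little extra work. Write $Z_{\alpha,\beta}$ for the model in which the site $(i,j)$ has parameter $\theta=\alpha_i+\beta_j>0$.

\begin{theorem}\label{T:inhom}
Let $f:S\to T$ be as in Theorem \ref{T:explicit}(i), translating $U_i$ by $(c_i,d_i)$. Let $P_i$ be the smallest interval containing $X(U_i)$, and let $Q_i=\bigcap_{u\in U_i}X(u)$. Suppose that for each $i$, the sequence $s\mapsto\alpha'_{s+c_i}$ equals $\alpha$ on $P_i\setminus Q_i$ and is a permutation of $\alpha$ on $Q_i$. Suppose that $\beta'$ and $\beta$ are related in the same way, with $Y,d_i$ in place of $X,c_i$. Then
\[
Z_{\alpha,\beta}[S]\eqd Z_{\alpha',\beta'}[T]\circ f.
\]
For any $\alpha,\beta$ there are rearrangements $\alpha',\beta'$ that satisfy these conditions.
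\end{theorem}

This contains \cite[Theorems 1.5 and 4.17]{Dau}. The hypothesis there preserves the multiset of parameters on a family of intervals, and comparing intervals that differ by one site gives ours.

\subsection{Related work}

The theorems above are Dauvergne's. So are the ideas of deriving them from decoupling and of combining decoupling with a rotation by $180$ degrees. Lemma \ref{L:cut} and the deduction of Theorem \ref{T:main} from decoupling follow \cite[Propositions 3.1 and 3.5]{Dau}, and are proved in full here.

The change of variables also has a history. The weights $M'$ are the dual weights in the Burke property of stationary models \cite{BCS,Sep}. At zero temperature they drive the second layer of polynuclear growth, a version of Viennot's shadow line construction \cite{Joh}; see \cite{NZ} for positive temperature. Iterating the change of variables would construct the RSK or geometric RSK correspondence. Identity \eqref{E:lax} below is the matrix form of row insertion due to Noumi and Yamada \cite{NY}; see \cite{Cor,DNV} for other proofs that RSK preserves crossings. Parts (a) and (b) of Lemma \ref{L:peel} are one-layer versions of results of O'Connell, Sepp\"al\"ainen and Zygouras \cite{OSZ}. Ganguly, Hegde and Zhang \cite{GHZ} use the log-gamma line ensemble to describe a polymer in a smaller environment, given the top line, by an explicit reweighting, and deduce correlation inequalities. What we add is that a single layer suffices when the induction is run on the conditional independence itself. Tableaux and their laws then never appear.

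Equation \eqref{E:flip} is the analogue of Galashin's flip symmetry for the coloured stochastic six vertex model \cite{Gal}, and he too builds shifts out of flips. Deducing commutativity from an order-reversing involution, as in Corollary \ref{C:exchange}, is Gelfand's trick. Among later works, \cite{BEMSS} proves invariance of exponential last passage percolation under permutations of parameters from the Burke property, and \cite{Lou} transfers the theorems of \cite{Dau} to half-space models. See \cite[Section 8.3]{Pet} for a survey.

\subsection{Organization of the paper}

Section \ref{S:models} puts the three models in a common form and records how paths are cut along boxes. Section \ref{S:decoupling} proves decoupling and the commutation relation. Section \ref{S:hidden} proves the three theorems.

\section{Polymer models}\label{S:models}

\subsection{The weight distributions}

Define a set $R$, a measure $\lambda$ on $R$, and functions $\chi,\eta:R\to[0,\infty)$ by the following table, whose entries are in ordinary notation.
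\[
\begin{array}{l|c|c|c|c}
 & R & \lambda & \chi(t) & \eta(t)\\ \hline
\text{log-gamma} & (0,\infty) & dt/t & t^{-\theta} & e^{-t}\\
\text{exponential} & \R & \text{Lebesgue} & e^{-\theta t} & \mathbf 1(t\le0)\\
\text{geometric} & \Z & \text{counting} & e^{-\theta t} & \mathbf 1(t\le0)
\end{array}
\]
Give $R$ the arithmetic of the model. In all three cases the law of a weight is proportional to $\chi(t)\,\eta(1/t)\,\lambda(dt)$, the measure $\lambda$ is invariant under $t\mapsto st$ and $t\mapsto1/t$, and
\begin{equation}\label{E:characters}
\chi(st)=\chi(s)\chi(t),\qquad \eta(s+t)=\eta(s)\eta(t).
\end{equation}
Here the values of $\chi$ and $\eta$ are multiplied as ordinary real numbers.

\subsection{Crossings of a box}

Identify a box $b$ with $[1,n]\times[1,m]$ by translation. For sets $I,J\subset[1,m]$ of equal size, let $H_{I,J}$ be the partition function of families of disjoint paths from $\{1\}\times I$ to $\{n\}\times J$. We put $H_{\emptyset,\emptyset}=1$ and write $H_{j,k}$ when $I=\{j\}$ and $J=\{k\}$. Define $V_{I,J}$ in the same way with paths from the bottom row to the top row, and let $D_k=Z(b^k)$. The \textbf{horizontal}, \textbf{vertical} and \textbf{diagonal data} of $b$ are
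\[
H(b)=(H_{I,J})_{I,J},\qquad V(b)=(V_{I,J})_{I,J},\qquad D(b)=(D_1,\dots,D_{n\wedge m}).
\]

A $k$-fold path fills the triangle $\{i+j\le k+1\}$, because for $s\le k$ the antidiagonal $\{i+j=s+1\}$ has $s$ sites and is visited by $s$ of the paths. It likewise fills the opposite corner triangle. So the $k$-fold paths are exactly the unions of these two triangles with $k$ disjoint paths joining their long sides. This description is invariant under both reflections. Hence a $k$-fold path can equally be split into $k$ disjoint paths from the $k$ lowest sites on the left side to the $k$ highest sites on the right side. In particular
\begin{equation}\label{E:D}
D_k=H_{[1,k],[m-k+1,m]},\qquad D_{n\wedge m}=\prod_{x\in b}M_x .
\end{equation}

\begin{lemma}\label{L:cut}
\begin{enumerate}[label=(\alph*)]
\item Let $F$ be a frame for $S$, and put $S^\circ=\un S\setminus\un F$. Then $Z[S]$ is a function of the weights in $S^\circ$, the data $H(b)$ of the $\lh$-boxes $b\in F$, and the data $V(b)$ of the $\lv$-boxes $b\in F$. The function does not change when $S$ and $F$ are translated together.
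\item Suppose that any two boxes taken from different sets among $S_1,\dots,S_r$ either cross or are disjoint. Then $Z[\bigcup_i S_i]$ is determined by $Z[S_1],\dots,Z[S_r]$ and the list of such pairs that are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Split the $k$-fold paths in $\lh$-boxes of $S$ into left-to-right paths, and those in $\lv$-boxes into bottom-to-top paths. If one of these paths meets $b\in F$, it traverses $b$ from left to right when $b$ has label $\lh$, and from bottom to top otherwise. Group the terms of a partition function by the parts of the paths outside $\un F$ and by the first and last site of each path in each box of $F$. The sum over one group is a product of weights in $S^\circ$ and of one entry of $H(b)$ or $V(b)$ for each $b\in F$ that is visited.

(b) If two boxes cross, multi-fold paths in them must meet. So a partition function vanishes if it involves two crossing boxes from different sets. Otherwise it factors over $S_1,\dots,S_r$.
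\end{proof}

\section{Decoupling}\label{S:decoupling}

Let $b=[1,n]\times[1,m]$ with $n,m\ge2$, and let $b'=[1,n-1]\times[1,m-1]$. For $x\in b$ let $G_x$ be the partition function of paths from $(1,1)$ to $x$. Then $G_{1,1}=M_{1,1}$, and at all other sites of $b$,
\begin{equation}\label{E:forward}
G_x=M_x\,(G_{x-e_1}+G_{x-e_2}),
\end{equation}
with terms outside $b$ omitted. Define the \textbf{dual weights} $M'_x$, $x\in b'$, by
\begin{equation}\label{E:backward}
\frac1{G_x}=M'_x\Big(\frac1{G_{x+e_1}}+\frac1{G_{x+e_2}}\Big).
\end{equation}
Denote the boundary values by $p_j=G_{n,j}$, $q_i=G_{i,m}$ and $z=p_m=q_n$, and put $p=(p_1,\dots,p_{m-1})$ and $q=(q_1,\dots,q_{n-1})$. Let $H,V,D$ be the data of $b$, and let $H',V',D'$ be the data of $b'$ computed with the weights $M'$. The next lemma is deterministic.

\begin{lemma}\label{L:peel}
\begin{enumerate}[label=(\alph*)]
\item The map $M\mapsto(z,p,q,M')$ is a bijection of $R^{nm}$ that preserves $\lambda^{\otimes nm}$.
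\item There are functions $\Phi$ and $\Psi$ such that
\[
\sum_{x\in b}\frac1{M_x}=\sum_{x\in b'}\frac1{M'_x}+\Phi(z,p,H')+\Psi(z,q,V').
\]
\item $H$ is a function of $(z,p,H')$, and $V$ is a function of $(z,q,V')$. Also $D_k=zD'_{k-1}$ for $1\le k\le n\wedge m$, where $D'_0=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Go through the sites of $b$ in increasing order of $x_1+x_2$, replacing $M_x$ by $G_x$ according to \eqref{E:forward}. Then go through $b'$ in the same order, replacing $G_x$ by $M'_x$ according to \eqref{E:backward}. Each step changes one coordinate $t$ to $st$ or $s/t$, where $s\in R$ depends only on the other current coordinates. So each step is a bijection preserving $\lambda^{\otimes nm}$.

(b) Attach the ratio $G_x/G_y$ to each up or right edge $x\to y$ of $b$. By \eqref{E:forward}, $1/M_y$ is the sum over the edges entering $y$, unless $y=(1,1)$. By \eqref{E:backward}, $1/M'_x$ is the sum over the edges leaving $x$. The edges that do not start in $b'$ run along the right and top sides. Therefore
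\[
\sum_{x\in b}\frac1{M_x}=\frac1{G_{1,1}}+\sum_{x\in b'}\frac1{M'_x}+\sum_{j<m}\frac{p_j}{p_{j+1}}+\sum_{i<n}\frac{q_i}{q_{i+1}}.
\]
Iterating \eqref{E:backward} from $(1,1)$ until the path leaves $b'$ gives
\[
\frac1{G_{1,1}}=\sum_{j<m}\frac{H'_{1,j}}{p_j}+\sum_{i<n}\frac{V'_{1,i}}{q_i}.
\]
Let $\Phi$ be the total of the two sums over $j$, and $\Psi$ the total of the two sums over $i$.

(c) We first use ordinary arithmetic. For a positive vector $w$, let $K(w)$ be the upper triangular matrix with entries $K(w)_{j,k}=w_j\cdots w_k$ for $j\le k$. Its inverse is bidiagonal, with $1/w_j$ on the diagonal and $-1$ just above it. Write $M_i$ and $M'_i$ for the $i$th columns of weights. The matrices $h=(H_{j,k})$ and $h'=(H'_{j,k})$ are then
\[
h=K(M_1)\cdots K(M_n),\qquad h'=K(M'_1)\cdots K(M'_{n-1}).
\]
Define vectors $\rho_i$ by $\rho_{i,1}=G_{i,1}$ and $\rho_{i,j}=G_{i,j}/G_{i,j-1}$ for $1<j\le m$. We claim that for $i<n$,
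\begin{equation}\label{E:lax}
K(\rho_i)\,K(M_{i+1})=\begin{pmatrix}1&0\\0&K(M'_i)\end{pmatrix}K(\rho_{i+1}).
\end{equation}
The inverse of each side is a product of two bidiagonal matrices, and its second superdiagonal consists of ones. Equality of the diagonals and of the first superdiagonals reads
\[
\rho_{i,j}\,M_{i+1,j}=M'_{i,j-1}\,\rho_{i+1,j}\quad(j\le m),\qquad
\frac1{M_{i+1,j}}+\frac1{\rho_{i,j+1}}=\frac1{M'_{i,j}}+\frac1{\rho_{i+1,j}}\quad(j<m),
\]
where for $j=1$ the factor $M'_{i,0}$ and the term $1/\rho_{i+1,1}$ are absent. Substitute \eqref{E:forward} and \eqref{E:backward}. For $j>1$, both sides of the first equation and both sides of the second become, respectively,
\[
\frac{G_{i,j}\,G_{i+1,j}}{G_{i,j-1}\,(G_{i,j}+G_{i+1,j-1})}
\qquad\text{and}\qquad
\frac{G_{i,j}}{G_{i+1,j}}+\frac{G_{i,j}}{G_{i,j+1}}+\frac{G_{i+1,j-1}}{G_{i+1,j}} .
\]
For $j=1$ they become $G_{i+1,1}$ and the same sum without its last term. This proves \eqref{E:lax}. Since $\rho_1=M_1$, applying it for $i=1,\dots,n-1$ gives
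\begin{equation}\label{E:h}
h=\begin{pmatrix}1&0\\0&h'\end{pmatrix}K(\rho_n).
\end{equation}

Disjoint left-to-right paths keep their order. So the Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV} says that in any box, $H_{I,J}=\det(H_{j,k})_{j\in I,k\in J}$. Let $C$ be the horizontal data of a single column with weights $\rho_n$, and write $I^-=\{j-1:j\in I,\ j>1\}$. The Cauchy--Binet formula applied to \eqref{E:h} gives
\begin{equation}\label{E:H}
H_{I,J}=\sum_L H'_{I^-,L^-}\,C_{L,J},
\end{equation}
where $L$ runs over the sets of size $|I|$ with $L\cap\{1\}=I\cap\{1\}$.

Both sides of \eqref{E:H} are built from the weights by addition, multiplication and division alone. Replace each $M_x$ by $e^{M_x/\epsilon}$, apply $\epsilon\log$, and let $\epsilon\downarrow0$. This shows that \eqref{E:H} also holds in max-plus arithmetic. As $C$ depends only on $(z,p)$, the claim about $H$ follows in all three models. The claim about $V$ follows by transposition, since \eqref{E:forward} and \eqref{E:backward} are symmetric in $e_1$ and $e_2$.

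Finally take $I=[1,k]$ and $J=[m-k+1,m]$ in \eqref{E:H}. If disjoint paths in one column end at consecutive sites, then all but the lowest are single sites. So only $L=\{1\}\cup[m-k+2,m]$ contributes, and for it $C_{L,J}=\rho_{n,1}\cdots\rho_{n,m}=z$. By \eqref{E:D} this gives $D_k=zD'_{k-1}$.
\end{proof}

\begin{theorem}[Decoupling]\label{T:decoupling}
In each of the three models and for every box $b$, the data $H(b)$ and $V(b)$ are conditionally independent given $D(b)$.
\end{theorem}

\begin{proof}
We use induction on $n\wedge m$. If $n=1$ then $D$ determines $V$, and if $m=1$ then $D$ determines $H$. So let $n,m\ge2$. By \eqref{E:D} and Lemma \ref{L:peel}(c), $\prod_bM_x=z\prod_{b'}M'_x$. Together with Lemma \ref{L:peel}(b) and \eqref{E:characters}, this gives
\[
\prod_{x\in b}\chi(M_x)\,\eta(1/M_x)=\chi(z)\,\eta(\Phi)\,\eta(\Psi)\prod_{x\in b'}\chi(M'_x)\,\eta(1/M'_x).
\]
Up to constants, the left side is the density of $M$, and the last product is the density of the i.i.d.\ law $\mu$ on $b'$. Under $\mu$, the data $H'$ and $V'$ are conditionally independent given $D'$, by the inductive hypothesis. So by Lemma \ref{L:peel}(a), the law of $(z,D',p,H',q,V')$ is proportional to
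\[
\chi(z)\,dz\,\mu(dD')\cdot\Big[\eta\big(\Phi(z,p,H')\big)\,dp\,\mu(dH'\mid D')\Big]\cdot\Big[\eta\big(\Psi(z,q,V')\big)\,dq\,\mu(dV'\mid D')\Big],
\]
where $dz,dp,dq$ denote powers of $\lambda$. Hence $(p,H')$ and $(q,V')$ are conditionally independent given $(z,D')$. By Lemma \ref{L:peel}(c), $(z,D')$ and $D$ determine each other, $H$ is a function of $(z,p,H')$, and $V$ is a function of $(z,q,V')$.
\end{proof}

A \textbf{slab} of $b$ is a box contained in $b$ and of the same height.

\begin{corollary}[Slabs commute]\label{C:exchange}
Let $b_1,\dots,b_r$ be disjoint slabs of $b$. The law of
\[
\big(H(b),V(b_1),\dots,V(b_r)\big)
\]
depends on the dimensions of these boxes, but not on the positions or the order of the slabs.
\end{corollary}

\begin{proof}
We write $H(A),V(A),D(A)$ for the data of a rectangular array $A$ of i.i.d.\ weights. Let $A^*$ be $A$ rotated by $180$ degrees. Then $A^*\eqd A$ and $D(A^*)=D(A)$, so $H(A^*)$ and $H(A)$ have the same conditional law given $D(A)$. Also $H(A^*)$ is a relabelling of $H(A)$. Theorem \ref{T:decoupling} therefore gives
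\begin{equation}\label{E:flip}
\big(H(A),V(A)\big)\eqd\big(H(A^*),V(A)\big).
\end{equation}
Let $AB$ be the array made by putting independent arrays $A,B$ of equal height side by side. Then $V(AB)$ includes $V(A)$ and $V(B)$, while $H_{I,J}(AB)=\sum_LH_{I,L}(A)H_{L,J}(B)$. Apply \eqref{E:flip} to $AB$, and then to $A$ and $B$ separately:
\[
\big(H(AB),V(A),V(B)\big)\eqd\big(H(B^*A^*),V(A),V(B)\big)\eqd\big(H(BA),V(A),V(B)\big).
\]
Now add slabs of width one until the slabs cover $b$. Since different slabs are independent, the last display lets us exchange any two neighbours. Such exchanges generate all arrangements.
\end{proof}

\section{Hidden invariance}\label{S:hidden}

\subsection{Homogeneous models}

\begin{proof}[Proof of Theorem \ref{T:main}]
Translations and reflections preserve the law of $M$ and carry $k$-fold paths to $k$-fold paths, so they are symmetries. Symmetries are closed under restriction, composition and inversion, and equality in law can be checked on finite subsets. It remains to treat factoring. Let $f$ carry a Markov triple $(U,F,W)$ to a Markov triple, and suppose that $f|_{U\cup F}$ and $f|_{F\cup W}$ are symmetries.

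The sets $U^\circ$, $W^\circ$ and the boxes of $F$ are pairwise disjoint. The family $Z[F]$ carries the same information as $(D(b))_{b\in F}$. So by Theorem \ref{T:decoupling}, the weights in $U^\circ$, the weights in $W^\circ$, and all the $H(b)$ and $V(b)$ with $b\in F$ are conditionally independent given $Z[F]$. By Lemma \ref{L:cut}(a), $Z[U]$ and $Z[W]$ are functions of disjoint parts of this list. Thus $(Z[U],Z[F],Z[W])$ is a Markov chain, and the same holds for the image triple. By assumption $f$ preserves the laws of both consecutive pairs, so it preserves the law of the chain.

To finish by Lemma \ref{L:cut}(b), we check that boxes from different sets among $U,F,W$ cross or are disjoint, and that $f$ preserves which case occurs. A box $u\in U\cup W$ and a box $b\in F$ cross or are disjoint by definition. They cross exactly when $Z(u^1,b^1)=0$, and $f$ preserves this condition. If $u\in U$ meets $w\in W$, then both meet a common $b\in F$. Conversely, if both meet $b$, then they cross $b$ in opposite directions and so cross each other. Hence this case is decided by the previous one.
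\end{proof}

We prove Theorem \ref{T:explicit} directly, without passing through $\scrF$. Let $S_1,\dots,S_r$ be finite sets of boxes, each with its own finite frame. We say that they \textbf{fit} if
\begin{enumerate}[nosep,label=(F\arabic*)]
\item the sets $S_1^\circ,\dots,S_r^\circ$ and the $\lh$-boxes of all the frames are pairwise disjoint;
\item the $\lv$-boxes of all the frames are pairwise disjoint, and each is a slab of one of those $\lh$-boxes, called its \textbf{host}.
\end{enumerate}

\begin{lemma}\label{L:move}
Translate each $S_i$ together with its frame. If the sets fit both before and after, with the same hosts, then the law of $(Z[S_1],\dots,Z[S_r])$ is unchanged.
\end{lemma}

\begin{proof}
Consider the weights in each $S_i^\circ$ and, for each $\lh$-box $b$ of a frame, the vector made of $H(b)$ and the vertical data of the slabs it hosts. These objects are independent by (F1). Their laws are unchanged, by (F2) and Corollary \ref{C:exchange}. Now apply Lemma \ref{L:cut}(a).
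\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
We may assume that the pieces are finite. By Lemma \ref{L:cut}(b), it is enough to show that the joint law of the families $Z[S]$, as $S$ runs over the pieces, is unchanged.

\emph{Box permutations.} Discard empty pieces. If no $U_i$ or no $W_j$ remains, the pieces are disjoint and the claim follows from independence. Otherwise the description in (ii) is equivalent to the following two conditions, where $u$ runs over $\bigcup U_i$ and $w$ over $\bigcup W_j$:
\begin{itemize}[nosep]
\item $X(w)\subset X(u)$ for all $u,w$, and the sets $J_j=X(W_j)$ are pairwise disjoint;
\item $Y(u)\subset Y(w)$ for all $u,w$, and the sets $I_i=Y(U_i)$ are pairwise disjoint.
\end{itemize}
Each condition involves only one coordinate. So we can apply the horizontal components of the translations first and the vertical ones afterwards, and by transposition it suffices to treat horizontal translations. By splitting the pieces further, we may assume that all $I_i$ and $J_j$ are intervals.

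Let $Q_i=\bigcap_{u\in U_i}X(u)$. Frame $U_i$ by the single $\lh$-box $Q_i\times I_i$, and frame $W_j$ by the $\lv$-boxes $J_j\times I_i$ for $i=1,\dots,k$. The set $U_i^\circ$ and the frame of $U_i$ lie in $\Z\times I_i$, while $W_j^\circ$ lies in $J_j\times(\Z\setminus\bigcup_iI_i)$. So the pieces fit in both positions, with $Q_i\times I_i$ hosting each $J_j\times I_i$. Lemma \ref{L:move} applies.

\emph{Towers.} Put $U_{\le i}=U_1\cup\dots\cup U_i$ and $U_{>i}=U_{i+1}\cup\dots\cup U_k$. Translate everything so that $U_1$ reaches its final position. Then for $i=1,\dots,k-1$, translate $U_{>i}$ rigidly so that $U_{i+1}$ reaches its final position. At every stage, each pair of consecutive pieces is in its initial or its final relative position. By transitivity, each box of $U_{\le i}$ therefore crosses each box of $U_{>i}$ horizontally. So every step is a box permutation with two pieces.

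\emph{Slides.} By translating, transposing and inverting $f$ as needed, we may assume that $U$ stays fixed and $W$ moves by $e_1$. Let $\scrB_1$ consist of the boxes $J\times I$, where $J$ is a maximal interval in $X(W_1)$ and $I$ is a maximal interval in $Y(U_1)$. Define $\scrB_2$ in the same way from $X(U_2)$ and $Y(W_2)$. These boxes partition $\un U\cap\un W$. After the move, the overlap of the two pieces consists of the boxes $b+e_1$ with $b\in\scrB_1$ and the boxes of $\scrB_2$. Put
\[
\hat b=b\cup(b+e_1)\quad\text{for }b\in\scrB_1,\qquad \hat b=b\cup(b-e_1)\quad\text{for }b\in\scrB_2 .
\]

Let $b\in\scrB_1$. Since the crossings hold in both positions, $\hat b\subset\un U_1$, and any box of $U_1$ that meets $\hat b$ crosses it horizontally. No box of $U_2$ meets $\hat b$, because the two positions of $W_1$ cover $\hat b$. Any box of $W_1$ that meets $b$ crosses it vertically, and no box of $W_2$ meets $b$. Relative to $W$, the piece $U$ moves by $-e_1$. So the same statements hold for $b\in\scrB_2$, with $(W_2,W_1,U_2,U_1)$ in place of $(U_1,U_2,W_1,W_2)$.

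Frame $U$ by the $\lh$-boxes $\hat b$, $b\in\scrB_1$, and the $\lv$-boxes $b\in\scrB_2$. Frame $W$ by the $\lh$-boxes $\hat b$, $b\in\scrB_2$, and the $\lv$-boxes $b\in\scrB_1$. Two $\lh$-boxes of the same frame are disjoint by maximality of the intervals. Two $\lh$-boxes of different frames are disjoint in both positions, since they lie in $\un U_1$ and $\un W_2$. Each frame lies within its own piece and, in both positions, covers the overlap of the pieces. This gives (F1). In both positions $\hat b$ hosts $b$ and nothing else, which gives (F2). Lemma \ref{L:move} completes the proof.
\end{proof}

\subsection{Inhomogeneous models}

\begin{proof}[Proof of Theorem \ref{T:inhom}]
Let the slabs $b_1,\dots,b_r$ partition a box $b$. With respect to an i.i.d.\ law, the inhomogeneous weights in $b$ have a density that is, up to a constant, a product of one factor per column and one per row. Each factor depends only on the parameter of its line and the product of the weights on that line. The row products are entries of $H(b)$, and the column products are entries of the $V(b_s)$. So by reweighting, Corollary \ref{C:exchange} remains true provided that the slabs carry their column parameters with them when they are permuted.

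As before, it suffices to carry out the horizontal translations, with $\beta$ fixed. First translate all boxes and the sequence $\alpha$ by $c_1$. Then for $i=1,\dots,k$, permute the columns in $Q_i+c_i$ together with their parameters, as follows. If $i<k$, the columns in $P_{i+1}+c_i$ move as one block to $P_{i+1}+c_{i+1}$ and take $U_{>i}$ with them. The other columns are placed in any order.

Each step preserves the law. To check this, keep finitely many boxes and let $I$ be the smallest interval containing $Y(U_{\le i})$. Frame $U_{\le i}$ by the $\lh$-box $(Q_i+c_i)\times I$, and frame $U_{>i}$ by the slab that the block cuts from it, labelled $\lv$. Then $U_{\le i}^\circ$ avoids the permuted columns and $U_{>i}^\circ$ lies in the block. The weights in these two sets therefore keep their parameters, and the proof of Lemma \ref{L:move} applies.

Whatever orders we choose, the final sequence is a rearrangement of $\alpha$ that satisfies the hypothesis of the theorem. This proves the existence claim. Now let $\alpha'$ be any sequence satisfying the hypothesis. Its multisets of values on $Q_i+c_i$ and $P_{i+1}+c_{i+1}$ are those of $\alpha$ on $Q_i$ and $P_{i+1}$. So at step $i$ we can order the columns outside the block to match $\alpha'$. The final sequence then agrees with $\alpha'$ on $P_1+c_1$, which contains all the relevant columns.
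\end{proof}

\section{Concluding remarks}

Beyond independence, the proof of decoupling uses the weight distribution only through its form $\chi(t)\eta(1/t)\lambda(dt)$, the invariance of $\lambda$, and the two identities \eqref{E:characters}. This is why one argument covers all three models.

We have not repeated the applications in \cite[Section 5]{Dau} to geodesics, polymer measures, bijections and the Airy sheet. Nor do we address the question raised in \cite[Section 6]{Dau} of whether every invariance of these models belongs to $\scrF$.

\end{document}
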